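\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\id}{{\mathit{id}}}
\newcommand{\Ad}{{\mathit{Ad}}}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cubic threefolds, coplanar lines and the Casimir operator]{Cubic threefolds, coplanar lines and the traces of the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

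\begin{abstract}
Kr\"amer has shown that the Fano surface and the theta divisor in the intermediate Jacobian of a smooth cubic threefold have Tannaka groups of type $E_6$. We give a short proof which needs no list of representations and no knowledge of the singularities of the theta divisor. The convolution square of the Fano surface has three simple summands, one of which comes from coplanar lines. Three traces then show that the Tannaka group has dimension~$78$.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section*{Introduction}

Convolution of perverse sheaves turns every subvariety $Z$ of a complex abelian variety into a representation of a semisimple group $G_Z$, see~\cite{KW} and section~\ref{sec:tannaka}. The first exceptional group of this kind was found by Kr\"amer~\cite{KrCubic}:

\begin{thm} \label{thm:E6}
For every smooth cubic threefold, the group $G_\Theta$ attached to the theta divisor of its intermediate Jacobian is the adjoint group of type $E_6$.
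\end{thm}

The original proof obtains the Euler characteristic $\chi(\delta_\Theta)=78$ from Beauville's description of the singularity of $\Theta$ and a Chern class computation on a blowup. It then lists the irreducible representations $V$ of dimension $3$, $9$ and $27$ of all simple Lie algebras and inspects $V\otimes V^\vee$ for each of them. To apply this list one also has to know that the representations remain irreducible on the identity component, for which see~\cite{We}, \cite{KrMicro}. A later approach~\cite{KrMicro} constructs a fibre functor from microdifferential modules in order to embed the monodromy of the Gauss map in the Weyl group. The analogous result over finite fields is treated in~\cite[sect.~11.2]{FFK}.

\medskip

The purpose of this note is a proof which uses none of these steps. It gives the precise version~\cite[th.~2]{KrCubic}, including the statement for the Fano surface, see theorem~\ref{thm:main}. The point is that one can compute the dimension of the group directly. If $V$ is the $27$-dimensional representation defined by the Fano surface, then $V\otimes V$ has three irreducible summands, among them $V^\vee$. Taking traces of the Casimir operator, one finds for the dimension $m$ of the group the equation
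\[
 \frac{1}{m} \;=\; \frac{1}{4\cdot 27}+\frac{1}{351}+\frac{1}{4\cdot 351} \;=\; \frac{1}{78},
\]
and the type is then read off from the dimensions of the simple Lie algebras. The group need not be assumed connected. It only has to be infinite, which holds because the Fano surface contains a point of infinite order.

\medskip

Several ideas are taken from elsewhere. Counting the summands of a tensor square and locating the Lie algebra in $\End(V)$ is the method of Larsen's alternative~\cite{Katz}; for its use with convolution and its relation to $E_6$ see~\cite{FFK}. Kr\"amer, Lehn and Maculan~\cite{KLM} point out that coplanar lines account for the invariant trilinear form of $E_6$, and they exclude the group $E_7$ by combining Larsen's alternative with a study of the fibres of the sum morphism. The equation above is the case $n=27$ of the formula $m=4n(n-1)/(n+9)$ for Cvitanovi\'c's $E_6$ family~\cite[ch.~18]{Cv}. What we contribute is the observation that this formula can replace both the enumeration of representations and the computation of $\chi(\delta_\Theta)$.

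\section{Convolution and Tannaka groups} \label{sec:tannaka}

We recall the formalism of~\cite{KW}. On a complex abelian variety $A$, the convolution $\delta_1*\delta_2$ of two constructible complexes is the direct image of $\delta_1\boxtimes\delta_2$ under the group law. It makes the category of perverse sheaves, taken modulo those with Euler characteristic $\chi=0$, into a rigid abelian tensor category. The simple objects of this quotient are the simple perverse sheaves with $\chi>0$. For the rigid abelian tensor subcategory generated by a perverse sheaf $\delta$ there is a tensor equivalence
\[
 \omega:\quad \langle\delta\rangle \;\stackrel{\sim}{\longrightarrow}\; \Rep(G(\delta))
\]
where $G(\delta)\subset \GL(\omega(\delta))$ is an algebraic group. For $\varepsilon\in\langle\delta\rangle$ one has $\dim\omega(\varepsilon)=\chi(\varepsilon)$, and $G(\varepsilon)$ is the image of $G(\delta)$ in $\GL(\omega(\varepsilon))$.

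\medskip

For an irreducible closed subvariety $Z\subset A$, let $\delta_Z$ be its perverse intersection complex. The dual of $\delta_Z$ is $\delta_{-Z}$, and $G(\delta_Z)$ is reductive. As in~\cite{KrCubic} we write $G_Z$ for the derived group of the identity component of $G(\delta_Z)$, and $\omega_Z$ for its representation on $\omega(\delta_Z)$. A translation of $Z$ amounts to convolution with an object of dimension one, so it does not change the pair $(G_Z,\omega_Z)$.

\medskip

Put $\Omega=H^0(A,\Omega^1_A)$. The conormal variety $\Lambda_Z\subset T^*A=A\times\Omega$ has the same dimension as $\Omega$, and the projection $\gamma_Z:\Lambda_Z\to\Omega$ is called the Gauss map. Its degree is the number of points in a general fibre, possibly zero. Every perverse sheaf $\delta$ has an effective characteristic cycle $\CC(\delta)=\sum_Z m_Z\Lambda_Z$, whose support we denote by~$\Char(\delta)$. If $Z$ is a component of the support of $\delta$, then $m_Z$ is the generic rank of $\delta$ along $Z$. The index formula~\cite[th.~1.3 and prop.~2.2]{FK} reads
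\begin{equation} \label{eq:index}
 \chi(\delta) \;=\; \sum_Z\, m_Z\cdot\deg(\gamma_Z).
\end{equation}

\section{Fano surfaces} \label{sec:fano}

Fix a smooth cubic threefold $X\subset\bbP^4$. Let $A$ be its intermediate Jacobian and $S$ its Fano variety of lines, and write $L_p\subset X$ for the line given by $p\in S$. We use the following classical facts, see~\cite{CG}, \cite{Be} and~\cite[ch.~5]{Hu}:

\begin{enumerate}
\item[(a)] $S$ is a smooth irreducible projective surface with Euler characteristic $27$, and the Abel-Jacobi map embeds it in $A$, uniquely up to translation.
\item[(b)] There is an identification $\bbP^4=\bbP(T_0A)$ with $L_p=\bbP(T_pS)$ for all $p\in S$.
\item[(c)] For every $r\in S$, the closure $C_r$ of $\{p\in S \mid p\neq r,\ L_p\cap L_r\neq\varnothing\}$ is a curve. For general $r$ this curve is irreducible.
\item[(d)] $\Theta=S-S$ is a theta divisor, and the difference morphism $S\times S\to\Theta$ has generic degree six.
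\end{enumerate}

\noindent
All plane sections of $X$ are rationally equivalent. So after a translation of $S\subset A$ we may and will assume that
\begin{equation} \label{eq:plane}
 p+q+r \;=\; 0 \quad\textnormal{whenever $L_p+L_q+L_r$ is a plane section of $X$.}
\end{equation}
We denote by $E_6(\bbC)$ the simply connected group of type $E_6$. Its nontrivial representations of smallest dimension are the $27$-dimensional representation $\omega_1$ and its dual. They are faithful, they are interchanged by the outer automorphisms, and the centre acts on them as the group $\mu_3$ of cube roots of unity.

\begin{thm} \label{thm:main}
For every smooth cubic threefold we have
\[
 (G_S,\omega_S)\;\cong\;(E_6(\bbC),\omega_1)
 \quad\textnormal{\em and}\quad
 (G_\Theta,\omega_\Theta)\;\cong\;(E_6(\bbC)/\mu_3,\Ad).
\]
With the normalization~\eqref{eq:plane}, moreover $G(\delta_S)=G_S$ and $G(\delta_\Theta)=G_\Theta$.
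\end{thm}

{\em Proof.} By (a) the representation $V=\omega(\delta_S)$ of $G=G(\delta_S)$ is irreducible of dimension $27$. We will see in corollary~\ref{cor:square} that $V\otimes V$ is a sum of at most three irreducible representations, one of which is $V^\vee$, and in lemma~\ref{lem:infinite} that $G$ is infinite. So lemma~\ref{lem:rep} below shows that $(G,V)\cong(E_6(\bbC),\omega_1)$ and that
\[
 \omega(\delta_S*\delta_{-S}) \;\cong\; V\otimes V^\vee \;\cong\; \bbC\oplus\Ad\oplus W
\]
with irreducible summands of dimensions $1$, $78$ and $650$.

On the other hand, by (d) and the decomposition theorem, $\delta_S*\delta_{-S}$ has a direct summand $\delta_\Theta\oplus\varepsilon$ where $\varepsilon$ is a perverse sheaf on $\Theta$ of generic rank five. Lemma~\ref{lem:gauss} and formula~\eqref{eq:index} give $\chi(\delta_\Theta)\geq 72$ and $\chi(\varepsilon)\geq 5\cdot 72>1+78$. Hence $W$ occurs in $\omega(\varepsilon)$, and the irreducible representation $\omega(\delta_\Theta)$ can only be $\Ad$. The group $G(\delta_\Theta)$ is the image of $G$ in this representation, which is $E_6(\bbC)/\mu_3$. \qed

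\begin{lem} \label{lem:rep}
Let $G\subset\GL(V)$ be an infinite reductive group, not necessarily connected, which acts irreducibly on a complex vector space of dimension $27$. Suppose that $V\otimes V$ is a sum of at most three irreducible representations, one of which is $V^\vee$. Then
\[
 (G,V)\;\cong\;(E_6(\bbC),\omega_1)
 \quad\textnormal{\em and}\quad
 V\otimes V^\vee\;\cong\;\bbC\oplus\Ad\oplus W
\]
where $W$ is irreducible of dimension $650$.
\end{lem}

{\em Proof.} Let $\frakg\subset\End(V)$ be the Lie algebra of $G$ and $m=\dim\frakg>0$. The form $\tr(xy)$ is nondegenerate on $\frakg$, since it is definite on a compact real form. The orthogonal projection of $\id_V$ to $\frakg$ commutes with $G$ and hence is a scalar. But every scalar $z\in G$ satisfies $z^3=1$, because $V^\vee\subset V\otimes V$. So this projection vanishes, which means that all elements of $\frakg$ have trace zero.

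Choose an orthonormal basis $x_1,\dots,x_m$ of $\frakg$. The operator $Q=\sum_i x_i\otimes x_i$ on $V\otimes V$ commutes with $G$ and with the flip $\tau$ of the two factors, and
\begin{align*}
 \tr(Q) &\;=\; \textstyle\sum_i \tr(x_i)^2 \;=\; 0, \\
 \tr(\tau Q) &\;=\; \textstyle\sum_i \tr(x_i^2) \;=\; m, \\
 \tr(Q^2) &\;=\; \textstyle\sum_{i,j} \tr(x_ix_j)^2 \;=\; m.
\end{align*}
By the first two identities, $Q$ has trace $\pm m/2$ on the $(\pm1)$-eigenspace of $\tau$. These eigenspaces have dimensions $378$ and $351$, so our assumption implies
\[
 V\otimes V \;=\; U_0\oplus U_1\oplus U_2
\]
with irreducible $U_i$, where $U_0\cong V^\vee$, where $U_0\oplus U_1$ is the eigenspace for some sign $e=\pm1$ and where $U_2$ is the one for $-e$.

The Casimir element $\sum_i x_i^2$ of the enveloping algebra is $G$-invariant, so it acts by a scalar on each irreducible representation of $G$. On $V$ and on $V^\vee$ this scalar is $m/27$, and on $V\otimes V$ the Casimir element acts by $2m/27+2Q$. Thus $Q$ is a scalar on each $U_i$, and this scalar is $-m/54$ on $U_0$. The traces $t_i=\tr(Q|_{U_i})$ are therefore
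\[
 t_0=-m/2, \qquad t_1=(1+e)\,m/2, \qquad t_2=-e\,m/2,
\]
and the third identity says that $m=\sum_i t_i^2/\dim U_i$. For $e=-1$ we would get $1/m=1/(4\cdot27)+1/(4\cdot378)=5/504$, which is impossible for an integer $m$. So $e=1$, and
\[
 \frac{1}{m} \;=\; \frac{1}{4\cdot 27}+\frac{1}{351}+\frac{1}{4\cdot 351} \;=\; \frac{1}{78}.
\]

The Casimir element now acts on $U_0,U_1,U_2$ by $26/9$, $56/9$, $50/9$. In particular the $U_i$ are pairwise non-isomorphic and $V\otimes V$ has no nonzero $\frakg$-invariants. It follows that
\[
 \dim\End_G(V\otimes V^\vee) \;=\; \dim\End_G(V\otimes V) \;=\; 3.
\]
So if we write $\End(V)=\bbC\oplus\frakg\oplus W$ with a $G$-stable complement $W$ of dimension $729-79=650$, all three summands are irreducible.

The centre of $\frakg$ is $G$-stable and, being diagonalizable, has dimension at most $27$. Hence it is zero, and $G$ permutes the simple ideals of $\frakg$ transitively. Their common dimension divides $78$, which leaves the types $A_1$, $B_6$, $C_6$ and $E_6$. In the first three cases every representation of $\frakg$ is self-dual, so $V\otimes V$ would have a nonzero $\frakg$-invariant. Thus $\frakg$ is simple of type $E_6$, and $(G^\circ,V)\cong(E_6(\bbC),\omega_1)$. Finally, conjugation by $G$ preserves the isomorphism class of $V$ and so induces only inner automorphisms of $G^\circ$. Then $G$ is generated by $G^\circ$ and scalars, and these scalars lie in $\mu_3\subset G^\circ$. \qed

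\section{The sum of two lines} \label{sec:sum}

The convolution square $\delta_S*\delta_S$ is the direct image of $\bbC_{S\times S}[4]$ under the sum morphism
\[
 \sigma:\quad S\times S\;\longrightarrow\; D\;=\;S+S\;\subset\; A,
\]
so we have to look at the fibres of $\sigma$. No novelty is claimed for their description. The monodromy argument in the second part goes back to Griffiths~\cite{Gr}.

\begin{prop} \label{prop:sum}
The sum morphism has the following properties:
\begin{enumerate}
\item Its fibres over points outside $-S$ are finite. For $r\in S$, the fibre over $-r$ is the union of a copy of $C_r$ and a finite set.
\item It has generic degree two over $D$.
\end{enumerate}
\end{prop}

{\em Proof.} (1) By~\eqref{eq:plane} the fibre over $-r$ contains the curve $\{(p,-r-p)\mid p\in C_r\}$. Conversely, let $\Gamma$ be an irreducible curve in any fibre $\sigma^{-1}(x)$. At a general point $(p,q)\in\Gamma$ we have $p\neq q$, and a nonzero tangent vector to $\Gamma$ has the form $(u,-u)$ with $u\in T_pS\cap T_qS$. So by (b) the lines $L_p$ and $L_q$ meet. Their plane cuts out on $X$ a cycle $L_p+L_q+L_r$, and $x=-r$ by~\eqref{eq:plane}. Hence $\Gamma$ lies in the above copy of $C_r$.

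\medskip

(2) For a smooth hyperplane section $Y=X\cap H$, let $M_H\subset\Pic(Y)=H^2(Y,\bbZ)$ be the lattice of classes of degree zero. The lines on $Y$ generate $\Pic(Y)$, and the Abel-Jacobi map is a homomorphism
\[
 \alpha_H:\quad M_H\;\longrightarrow\; A,\qquad \textstyle\sum_i n_i[L_{p_i}]\;\mapsto\;\sum_i n_i\,p_i.
\]
As $H$ varies, the $M_H$ form a local system. On each of the countably many components of its total space, $\alpha$ is a morphism, so it vanishes either identically or on a proper closed subset. Thus for very general $H$ the kernel of $\alpha_H$ is stable under monodromy. Now $M_H\otimes\bbQ$ is the vanishing cohomology of $Y$, on which the monodromy acts irreducibly by a theorem of Lefschetz~\cite[th.~3.27]{Vo}. For such $H$ it follows that $\alpha_H$ is injective as soon as its image contains a point of infinite order.

Every smooth cubic surface contains skew lines. So a very general pair $(p,q)\in S\times S$ gives skew lines which span a very general hyperplane $H$. Moreover $p-q$ has infinite order, hence $\alpha_H$ is injective. By part (1) we have $\dim D=4$, and $x=p+q$ is a smooth point of $D$ with $T_xD=T_pS\oplus T_qS$. If also $x=r+s$ with $r,s\in S$, then $T_rS$ and $T_sS$ are contained in $T_xD$, so $L_r,L_s\subset H$ by (b). The injectivity of $\alpha_H$ now gives
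\[
 [L_p]+[L_q]\;=\;[L_r]+[L_s] \quad\textnormal{in}\quad \Pic(Y).
\]
The left hand side has intersection number $-1$ with $L_p$. This forces $p\in\{r,s\}$, and therefore $\sigma^{-1}(x)=\{(p,q),(q,p)\}$. \qed

\begin{cor} \label{cor:square}
The convolution $\delta_S*\delta_S$ is a direct sum of three simple perverse sheaves, one of which is $\delta_{-S}$.
\end{cor}

{\em Proof.} Recall that a proper morphism $f$ from a smooth $n$-fold is semismall if $\dim T+2\dim f^{-1}(t)\leq n$ for all strata $T$ of the image and $t\in T$. In this case $Rf_*\bbC[n]$ is the direct sum, over the strata for which equality holds, of the intersection complexes of the local systems spanned by the top-dimensional components of the fibres~\cite[sect.~4.2]{dCM}. By proposition~\ref{prop:sum} the morphism $\sigma$ is semismall, and equality holds only for the dense strata of $D$ and of $-S$. On the first one the local system comes from a double cover, so it is a sum of two local systems of rank one. On the second one it is trivial of rank one by (c). \qed

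\section{The fibres of the Gauss map} \label{sec:gauss}

Two facts in the proof of theorem~\ref{thm:main} are still to be checked, and both come from the lines on a general hyperplane section. For $\xi\in\Omega\setminus\{0\}$ put $H_\xi=\bbP(\ker\xi)\subset\bbP^4$. By (b) we have $(p,\xi)\in\Lambda_S$ if and only if $L_p\subset H_\xi$, so a general fibre of $\gamma_S$ is the set of $27$ lines on $X\cap H_\xi$. The first fact is a very special case of the results of~\cite{We} and~\cite{KrMicro}. We prove it directly, borrowing from~\cite{KrMicro} the idea of considering the subgroup of $A$ generated by points in such a fibre.

\begin{lem} \label{lem:infinite}
The group $G(\delta_S)$ is infinite.
\end{lem}

{\em Proof.} By the decomposition theorem, each power $\delta_S^{*n}$ is a sum of shifts of simple perverse sheaves. Let $P_1,P_2,\dots$ be the distinct ones which occur for some $n\geq 1$. If the group were finite, it would have only finitely many irreducible representations, so $\sum_i\chi(P_i)<\infty$. Take a very general point $(p,\xi)\in\Lambda_S$. Then $p$ has infinite order and $\xi$ is very general in $\Omega$, so by~\eqref{eq:index} the set
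\[
 F\;=\;\{x\in A\mid (x,\xi)\in\Char(P_i)\ \textnormal{for some}\ i\}
\]
has at most $\sum_i\chi(P_i)$ elements. We reach a contradiction by showing that $np\in F$ for all $n\geq1$.

Let $\sigma_n:S^n\to A$ be the sum morphism, and let $f$ be the holomorphic function near $np$ with $df=\xi$ and $f(np)=0$. The critical points of $f\circ\sigma_n$ are $n$-tuples of lines in $H_\xi$. They are finite in number, and $(p,\dots,p)$ is one of them. An isolated critical point has nonzero vanishing cohomology~\cite[sect.~7]{Mi}, and vanishing cycles commute with proper direct images. Hence the vanishing cycles $\phi_f(\delta_S^{*n})$ have a nonzero stalk at $np$, and so do those of some $P_i$. This implies $(np,\xi)\in\Char(P_i)$ by~\cite[sect.~8.6]{KS}. \qed

\medskip

The second fact is the easy half of a count from~\cite[sect.~13]{CG}, as corrected in~\cite[sect.~3]{KrCubic}.

\begin{lem} \label{lem:gauss}
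The Gauss map of the theta divisor has degree $\deg(\gamma_\Theta)\geq72$.
\end{lem}

{\em Proof.} By (d) there is a smooth dense open subset $\Theta'\subset\Theta$ over which all fibres of the difference morphism have six points. The pairs $(p,q)$ with $p-q\notin\Theta'$ form a set of dimension at most three, so a general hyperplane $H_\xi$ is not spanned by the lines of such a pair. Each of the $27\cdot16$ ordered pairs of skew lines $L_p,L_q$ on $X\cap H_\xi$ therefore gives a point $p-q\in\Theta'$ with tangent space $T_pS\oplus T_qS=\ker\xi$. Every point arises at most six times, so $\gamma_\Theta^{-1}(\xi)$ has at least $27\cdot16/6=72$ elements. \qed

\end{document}
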